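\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Cone}{\mathcal C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bfseries Singular $p$-biharmonic flows: finite-time blow-up, genericity and the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that smooth solutions of the parabolic $p$-biharmonic equation
\[
\partial_tu+\Delta\big(|\Delta u|^{p-2}\Delta u\big)=0,
\]
the gradient flow of a convex energy in $L^2(\R^N)$, can become unbounded in finite time. We construct positive self-similar solutions of finite energy which tend to zero in $L^2$ while their maximum tends to infinity. They exist in every dimension $N\ge5$, for $p$ in an explicit interval, and these intervals cover $(1,2)$. The restriction on the dimension is optimal. We deduce that generic smooth data generate unbounded solutions. We also prove finite-time blow-up for $\partial_tv+(-\Delta)^\sigma v^m=0$ in large dimensions, for every $0<m<1$ and every $\sigma>1$. The proofs recast the profile equations as integral equations with positive kernels.
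\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the boundedness of solutions to a fourth-order quasilinear diffusion equation on $\R^N$. Specifically, we consider the Cauchy problem
\begin{equation}\label{eq:flow}
\partial_tu+\Delta_p^2u=0\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
where $1<p<\infty$ and $\Delta_p^2u=\Delta(|\Delta u|^{p-2}\Delta u)$. It is the $L^2$ gradient flow of
\[
E(u)=\frac1p\int_{\R^N}|\Delta u|^p\,dx.
\]
The function $v=-\Delta u$ solves $\partial_tv+\Delta^2(|v|^{m-1}v)=0$ with $m=p-1$. This is the fourth-order porous medium equation if $p>2$ and the fourth-order fast diffusion equation if $p<2$.

\medskip

Problem \eqref{eq:flow} is globally well posed in $L^2$ by the theory of monotone operators \cite{Brezis,Lions}. Existence and qualitative properties for higher-order degenerate equations were studied by Bernis \cite{Bernis1,Bernis2}, and similarity solutions by Bernis and McLeod \cite{BernisMcLeod}. Higher integrability for higher-order systems with $p$-growth is due to B\"ogelein \cite{Boegelein}. For blow-up produced by an additional source term, see Galaktionov \cite{Gal1,Gal2}. These works leave open the most basic regularity question for \eqref{eq:flow}: \emph{does a solution with smooth, decaying data remain bounded?} As far as we know, neither a proof valid in all dimensions nor a counterexample was available for any $p\ne2$.

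The neighboring problems all point to a positive answer. For $p=2$ the equation is linear and has an integrable kernel. Stationary solutions are regular, because the flux $|\Delta u|^{p-2}\Delta u$ is harmonic. For the second-order $p$-Laplace flow the supremum norm does not increase, for any $p>1$, and bounded solutions have H\"older continuous gradients \cite{DiBenedetto}.

\medskip

Singular solutions of elliptic systems and of higher-order equations go back to De Giorgi \cite{DeGiorgi} and Maz'ya \cite{Mazya}. Finite-time singularities for parabolic systems were found by Star\'a and John \cite{StaraJohn} and, in the plane, by Mooney \cite{Mooney}. In these examples the coefficients are designed to fit a singular solution, a freedom that \eqref{eq:flow} does not offer. Among fixed fourth-order flows, a singularity of the Calabi flow on $\mathbb{CP}^{10}$ was recently constructed in \cite{Calabi}.

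The closest predecessors of our solutions are the self-similar solutions of the second kind for the classical fast diffusion equation, found by King \cite{King} and constructed by Peletier and Zhang \cite{PeletierZhang} through a phase-plane analysis. Their exponent is not given by a conservation law, and has to be determined together with the profile. The maximum principle forces their amplitude to decay. We show that for \eqref{eq:flow} the exponent can have the opposite sign.

\medskip

To state the results, let $\D=\{u\in L^2(\R^N):\Delta u\in L^p(\R^N)\}$ and set $E=+\infty$ outside $\D$. By the solution of \eqref{eq:flow} we mean $u(t)=S(t)u_0$, where $S$ is the contraction semigroup on $L^2(\R^N)$ generated by $-\partial E$. For $N\ge5$ put
\[
p_N:=\frac{2(N^2+4)}{N(N+6)}=1+\frac{N-4}{N}\cdot\frac{N-2}{N+6},
\]
so that $1<p_5<p_6<\cdots\nearrow2$. Our first theorem is proved under the assumption
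\begin{equation}\label{eq:range}
N\ge5,\qquad 1<p<p_N,\qquad p\ge\frac{2(N-2)}{N+4}.
\end{equation}
The last condition is automatic for $N\le8$. Every $p\in(1,2)$ satisfies \eqref{eq:range} for the least $N\ge5$ such that $p<p_N$. Indeed, if this $N$ exceeds $8$, then $p\ge p_{N-1}>2(N-1)/(N+5)>2(N-2)/(N+4)$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}. Then there exist $\gamma\in(0,2)$ and a positive radial function $U\in C^\infty(\R^N)\cap\D$ with
\begin{equation}\label{eq:Udecay}
\Delta U<0,\qquad |\nabla^jU(x)|\le C_j(1+|x|)^{2-N-j}\quad\forall j\ge0,
\end{equation}
such that, for $\nu=2p-\gamma(2-p)>0$, $T=1/\nu$ and $\lambda(t)=(1-\nu t)^{-1/\nu}$, the solution of \eqref{eq:flow} with $u_0=U$ is
\begin{equation}\label{eq:selfsim}
u(x,t)=\lambda(t)^\gamma\,U(\lambda(t)x)\quad\text{for }0\le t<T,\qquad u(x,t)=0\quad\text{for }t\ge T.
\end{equation}
In particular, $u$ is a classical solution for $t<T$, and $u(0,t)\to+\infty$ as $t\nearrow T$.
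\end{theorem}

A short argument shows that solutions are bounded for positive times if $p>N/4$ (Proposition \ref{prop:bounded}). This determines the critical dimension.

\begin{corollary}\label{cor:dimension}
The solution of \eqref{eq:flow} is bounded on $\R^N\times(\delta,\infty)$ for all $p>1$, $u_0\in L^2(\R^N)$ and $\delta>0$ if and only if $N\le4$.
\end{corollary}

Unboundedness is not confined to special data, and it persists without the lower bound on $p$ in \eqref{eq:range}. Consider the Banach space $X_0=\D\cap C_0(\R^N)$ and the Fr\'echet space $X_\infty=\D\cap\bigcap_kH^k(\R^N)$, where $\D$ carries the norm $\|u\|_2+\|\Delta u\|_p$.

\begin{theorem}\label{thm:generic}
Let $N\ge5$ and $1<p<p_N$. There is no constant $C$ such that $\|S(t)u_0\|_\infty\le C\|u_0\|_\infty$ for all $t>0$ and $u_0\in C_c^\infty(\R^N)$. Moreover,
\begin{equation}\label{eq:generic}
\sup_{0<t<\delta}\|S(t)u_0\|_\infty=\infty\qquad\forall\delta>0
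\end{equation}
for all $u_0$ in a dense $G_\delta$ subset of $X_0$. If \eqref{eq:range} holds, then \eqref{eq:generic} also holds on a dense $G_\delta$ subset of $X_\infty$.
\end{theorem}

Our last result shows that fast diffusion can blow up as soon as its order exceeds two.

\begin{theorem}\label{thm:order}
Let $\sigma>1$, $0<m<1$ and $0<a<2\sigma$. For every sufficiently large $N$ there is a positive radial $F\in C^\infty(\R^N)$ with $F\le C(1+|x|)^{-2\sigma/(1-m)}$ such that
\[
v(x,t)=\lambda(t)^aF(\lambda(t)x),\qquad\lambda(t)=(1-\nu t)^{-1/\nu},\qquad\nu=2\sigma-a(1-m),
\]
solves $\partial_tv+(-\Delta)^\sigma v^m=0$ in the sense of distributions in $\R^N\times(0,1/\nu)$.
\end{theorem}

\begin{remark}
The exponents in \eqref{eq:range} satisfy $p<2N/(N+4)$. In the corresponding second-order range there are unbounded local solutions, but they are excluded by integrability above the scale-invariant exponent \cite[Chapter V]{DiBenedetto}. No such criterion holds for \eqref{eq:flow}. The scale-invariant space is $L^{N(2-p)/(2p)}$, and the solution \eqref{eq:selfsim} tends to zero in $L^{N/2}$, a space of larger exponent. We do not decide boundedness for $p_N\le p\le N/4$, $p\ne2$. When $N\ge9$, this range includes some $p>2$.
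\end{remark}

The main obstacle in Theorem \ref{thm:main} is that the profile equation has a four-dimensional phase space and an unknown exponent. We write it as a second-order system for $U$ and its flux, as is customary for stationary equations; see, for example, \cite[Proposition 7.1]{GMPR}. For radial functions, the drift term can then be absorbed into an integral kernel, which is positive when $0\le\gamma\le2$. The resulting operator preserves a class of unimodal functions, and this prevents approximate solutions from splitting into several bumps. We solve a truncated problem, choosing $\gamma$ so as to keep the bump in place, in the way a wave speed is selected in \cite{BNS}. The values $\gamma=0$ and $\gamma=2$ are excluded by the sliding method \cite{BN}, applied to logarithmic derivatives. The two explicit barriers used there give the two bounds on $p$ in \eqref{eq:range}.

\medskip

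We proceed as follows. Section \ref{sec:flow} recalls the properties of the semigroup and treats $p>N/4$. Section \ref{sec:profile} reduces Theorem \ref{thm:main} to an integral equation. Its truncations are solved in Section \ref{sec:trunc}, and Section \ref{sec:compact} passes to the limit. In Section \ref{sec:endpoints} we exclude the endpoint exponents and prove Theorem \ref{thm:main}. Sections \ref{sec:generic} and \ref{sec:order} contain the proofs of Theorems \ref{thm:generic} and \ref{thm:order}.

\section{The gradient flow}\label{sec:flow}

Write $\mathfrak a(t)=|t|^{p-2}t$ and $p'=p/(p-1)$. The functional $E$ is convex, lower semicontinuous and densely defined on $L^2(\R^N)$. For $h\in L^2(\R^N)$, we have $h\in\partial E(u)$ if and only if $u\in\D$ and
\begin{equation}\label{eq:subdiff}
\int_{\R^N}h\varphi\,dx=\int_{\R^N}\mathfrak a(\Delta u)\Delta\varphi\,dx\qquad\forall\varphi\in\D.
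\end{equation}
We use the following facts from \cite[Chapter III]{Brezis}. For each $u_0\in L^2$ there is a unique $u=S(\cdot)u_0\in C([0,\infty);L^2)$, locally Lipschitz for $t>0$, with $u(0)=u_0$ and $-u'\in\partial E(u)$ a.e. The maps $S(t)$ are contractions fixing $0$, and $E(u(t))\le E(u_0)$. For each $t>0$ there is $h(t)\in\partial E(u(t))$ with $\|h(t)\|_2\le\|u_0\|_2/t$. By uniqueness,
\begin{equation}\label{eq:scaling}
S(t)\big[\varepsilon g(\mu\,\cdot)\big]=\varepsilon\big[S(\varepsilon^{p-2}\mu^{2p}t)g\big](\mu\,\cdot)\qquad\forall\varepsilon,\mu>0.
\end{equation}

\begin{proposition}\label{prop:bounded}
If $p>\max\{1,N/4\}$, then $\sup_{t\ge\delta}\|S(t)u_0\|_\infty<\infty$ for all $u_0\in L^2(\R^N)$ and $\delta>0$.
\end{proposition}

\begin{proof}
Let $t\ge\delta$ and $w=\mathfrak a(\Delta u(t))$. By \eqref{eq:subdiff}, $\Delta w=h(t)$ and $\|w\|_{p'}^{p'}=\int h(t)u(t)\,dx\le\|u_0\|_2^2/\delta$. Interior estimates bound $w$ in $H^2(B_2(x))$, uniformly in $x$ and $t$. The assumption on $p$ provides $q<\infty$ such that $H^2(B_2)\subset L^q(B_2)$ and $r:=q(p-1)>\max\{1,N/2\}$. Hence $\Delta u(t)$ is uniformly bounded in $L^r(B_2(x))$, and $u(t)$ is uniformly bounded in $W^{2,r}(B_1(x))\subset L^\infty(B_1(x))$.
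\end{proof}

\section{Scaling and the profile equation}\label{sec:profile}

In Sections \ref{sec:profile}--\ref{sec:endpoints} we assume \eqref{eq:range} and set
\[
n:=N-4,\qquad\kappa:=\frac1{p-1},\qquad b:=\frac4{\kappa-1}.
\]
The two bounds on $p$ become
\begin{equation}\label{eq:kappa}
\kappa>\frac{(n+4)(n+10)}{n(n+2)},\qquad(\kappa-1)(n+2)\le6(\kappa+1).
\end{equation}
In particular, $\kappa n>n+12$ and $0<b<n$.

Since $\lambda'=\lambda^{1+\nu}$ and $\gamma+\nu=(\gamma+2)(p-1)+2$, the function \eqref{eq:selfsim} solves the equation for $t<T$ if $\Delta_p^2U+\gamma U+x\cdot\nabla U=0$. With $W=-\mathfrak a(\Delta U)>0$, this reads
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta U=W^\kappa,\\
\phantom{-}\Delta W=\gamma U+x\cdot\nabla U.
\end{cases}
\end{equation}
We regard radial functions as functions of $s=\log|x|\in\R$. With $D=d/ds$, we have $|x|^2\Delta=D(D+n+2)$. For $\beta>0$, the inverse of $D+\beta$ on bounded functions is
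\[
R_\beta g(s):=\int_{-\infty}^se^{-\beta(s-y)}g(y)\,dy.
\]
Given $\gamma\in[0,2]$ and an interval $J\subset\R$, we look for a positive continuous $W$ satisfying
\begin{align}
M(s)&=\int_s^\infty\chi_J(y)e^{2y}W(y)^\kappa\,dy,\label{eq:M}\\
Y(s)&=e^{2s}M(s)+(2-\gamma)\int_s^\infty e^{2y}M(y)\,dy,\qquad W=R_nR_{n+2}Y.\label{eq:Y}
\end{align}
Differentiating the formula for $Y$ gives
\begin{equation}\label{eq:Yprime}
Y'=e^{2s}(M'+\gamma M).
\end{equation}
By Fubini's theorem,
\begin{equation}\label{eq:Ykernel}
Y(s)=\int_s^\infty\Big(1-\frac\gamma2+\frac\gamma2e^{2(s-y)}\Big)\chi_J(y)e^{4y}W(y)^\kappa\,dy.
\end{equation}
Thus \eqref{eq:M}--\eqref{eq:Y} is the convolution equation
\begin{equation}\label{eq:int}
W=k_\gamma*\big(\chi_Je^{4s}W^\kappa\big),\qquad
k_\gamma:=R_nR_{n+2}\Big[\Big(1-\frac\gamma2+\frac\gamma2e^{2s}\Big)\chi_{(-\infty,0)}\Big].
\end{equation}
The kernel $k_\gamma(s)$ is positive and continuous on $[0,2]\times\R$, and $k_\gamma\le C\min\{1,e^{-ns}\}$. If $\gamma<2$, then also $k_\gamma\ge c_\gamma\min\{1,e^{-ns}\}$.

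We call a positive continuous solution of \eqref{eq:int} \emph{admissible} if $W\le C\min\{1,e^{-ns}\}$. For such a solution $M$ and $Y$ are bounded. Since $\kappa n-4>n+2$, we also have
\begin{equation}\label{eq:tails}
M=O(e^{(2-\kappa n)s}),\qquad R_{n+2}Y=O(e^{-(n+2)s})\qquad\text{as }s\to+\infty.
\end{equation}

\begin{lemma}\label{lem:reduction}
If \eqref{eq:int} has an admissible solution with $J=\R$ and $\gamma\in(0,2)$, then the conclusion of Theorem \ref{thm:main} holds.
\end{lemma}

\begin{proof}
Put $U=R_{n+2}M$. By \eqref{eq:tails} and the lower bound on $k_\gamma$,
\begin{equation}\label{eq:twosided}
W\asymp\min\{1,e^{-ns}\},\qquad U\asymp\min\{1,e^{-(n+2)s}\}.
\end{equation}
Both functions are smooth in $s$, and
\begin{equation}\label{eq:ode}
D(D+n+2)U=-e^{2s}W^\kappa,\qquad D(D+n+2)W=e^{2s}(D+\gamma)U.
\end{equation}
The first identity follows from \eqref{eq:M}. The difference $Q$ of the two sides of the second satisfies $(D+n)Q=Y'-e^{2s}(D+\gamma)M=0$. Since $Q$ is bounded as $s\to-\infty$, it vanishes.

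Hence \eqref{eq:system} holds in $\R^N\setminus\{0\}$. The functions $U$ and $W$ and both right-hand sides are bounded, so the system holds in $\R^N$ in the sense of distributions. As $W$ is bounded below near the origin, elliptic regularity gives $U,W\in C^\infty(\R^N)$.

As $s\to+\infty$, we have $D^jW=O(e^{-ns})$ and $D^jU=O(e^{-(n+2)s})$ for all $j$. For $j\le1$ this follows from \eqref{eq:tails} and \eqref{eq:twosided}. If it holds up to order $j\ge1$, then $D^i(W^\kappa)=O(e^{-\kappa ns})$ for $i\le j$ by \eqref{eq:twosided}, and \eqref{eq:ode} gives the estimates of order $j+1$. This proves \eqref{eq:Udecay}.

Since $np'=n(\kappa+1)>N$, we have $W\in L^{p'}$ and $U\in\D$. Let $\eta\in C_c^\infty(\R^N)$ equal $1$ near $0$, and let $\eta_R=\eta(\cdot/R)$. Then $\eta_RW\to W$ in $L^{p'}$ and
\[
\|\Delta(\eta_RW)-\Delta W\|_2\le CR^{2-N/2}\to0.
\]
Therefore $\int W\Delta\varphi\,dx=\int\varphi\Delta W\,dx$ for all $\varphi\in\D$, which means that $-\Delta W\in\partial E(U)$. The function $u$ in \eqref{eq:selfsim} thus belongs to $C^1([0,T);L^2)$ and satisfies $-u'\in\partial E(u)$. By monotonicity of $\partial E$, it coincides with $S(t)U$ for $t<T$. Finally, $\|u(t)\|_2=\lambda(t)^{\gamma-N/2}\|U\|_2\to0$ as $t\nearrow T$, so $S(t)U=0$ for $t\ge T$.
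\end{proof}

\section{Unimodality and the truncated problem}\label{sec:trunc}

A continuous function $g\ge0$ on $\R$ is \emph{unimodal} if it is nondecreasing to the left, and nonincreasing to the right, of some point of $[-\infty,\infty]$. Equivalently, $g(s_2)\ge\min\{g(s_1),g(s_3)\}$ whenever $s_1<s_2<s_3$. Define
\[
\Cone:=\{g\in C(\R):g\ge0\text{ and }e^{zs}g\text{ is unimodal for every }z\ge0\}.
\]
This class is closed under translations, positive multiples and locally uniform limits.

Where $g>0$, write $\varrho_g:=-g'/g$. Suppose that $g$ is locally absolutely continuous, positive on $(-\infty,L)$ and zero on $[L,\infty)$, for some $L\le\infty$. Since $(e^{zs}g)'=e^{zs}g\,(z-\varrho_g)$ on $(-\infty,L)$, we have, up to null sets,
\begin{equation}\label{eq:class}
g\in\Cone\iff(\varrho_g)_+\text{ is nondecreasing on }(-\infty,L).
\end{equation}
The next lemma is an elementary case of the preservation of unimodality by log-concave kernels \cite{Ibragimov}.

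\begin{lemma}\label{lem:unimodal}
If $g\in\Cone$ is bounded and locally absolutely continuous, and $\beta>0$, then $R_\beta g\in\Cone$.
\end{lemma}

\begin{proof}
Let $G=R_\beta g$, $z\ge0$ and $H=e^{\beta s}(G'+zG)$. Then $H(-\infty)=0$, and $H'=e^{\beta s}(g'+zg)$ is first nonnegative and then nonpositive. Hence $H$ is also first nonnegative and then nonpositive, where either range may be empty.
\end{proof}

\begin{proposition}\label{prop:trunc}
For every $L\ge1$ there exist $\gamma\in[0,2]$ and a positive solution $W\in\Cone\cap C^1(\R)$ of \eqref{eq:int} with $J=[-L,L]$, such that $-2\le\varrho_W\le n$ and one of the following holds:
\[
\textup{(a) }\varrho_W(0)=b;\qquad
\textup{(b) }\varrho_W(0)<b,\ \gamma=0;\qquad
\textup{(c) }\varrho_W(0)>b,\ \gamma=2.
\]
\end{proposition}

\begin{proof}
We use $\xi=1/\varrho_M$ as the unknown. Put $\Lambda=2+\kappa(n+2)$ and $B=(1+2\Lambda L)e^{2\Lambda L}$. Let $\mathcal X$ be the set of nonincreasing $B$-Lipschitz functions $\xi$ on $[-L,L]$ with $\xi(L)=0$ and $\xi(s)\ge(L-s)/B$. It is a nonempty compact convex subset of $C([-L,L])$.

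Given $(\xi,\gamma)\in\mathcal X\times[0,2]$, set $M=1$ on $(-\infty,-L]$, $M=0$ on $[L,\infty)$, and
\[
M(s)=\exp\Big(-\int_{-L}^s\frac{dy}{\xi(y)}\Big)\qquad\text{for }|s|<L.
\]
Since $\xi\le B(L-s)$, we have $M(L^-)=0$. So $M$ is absolutely continuous and nonincreasing, and $\varrho_M$ is nondecreasing on $(-\infty,L)$. Define $Y$ and $W>0$ by \eqref{eq:Y}.

\medskip\noindent\textbf{Step 1:} $W\in\Cone$ and $-2\le\varrho_W\le n$.

\medskip\noindent For $s<L$, \eqref{eq:Y} and \eqref{eq:Yprime} give
\[
Y=e^{2s}M\big(1+(2-\gamma)\zeta\big),\qquad
\varrho_Y=\frac{\varrho_M-\gamma}{1+(2-\gamma)\zeta},\qquad
\zeta(s):=\int_0^\infty e^{2y}\frac{M(s+y)}{M(s)}\,dy.
\]
Because $\varrho_M$ is nondecreasing, $\zeta$ is nonincreasing. Hence $(\varrho_Y)_+$ is nondecreasing, and $W\in\Cone$ by \eqref{eq:class} and Lemma \ref{lem:unimodal}. Moreover, $e^{-2s}Y$ is nonincreasing, and therefore so is $e^{-2s}W=R_{n+2}R_{n+4}(e^{-2s}Y)$. Thus $\varrho_W\ge-2$. The bound $\varrho_W\le n$ follows from $W'+nW=R_{n+2}Y\ge0$.

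\medskip\noindent\textbf{Step 2:} With $f=e^{2s}W^\kappa$, the function $\tilde\xi(s):=f(s)^{-1}\int_s^Lf\,dy$ belongs to $\mathcal X$.

\medskip\noindent We have $\varrho_f=\kappa\varrho_W-2$, so $|\varrho_f|\le\Lambda$ and
\[
e^{-2\Lambda L}(L-s)\le\tilde\xi(s)\le e^{2\Lambda L}(L-s),\qquad\tilde\xi'=\varrho_f\tilde\xi-1.
\]
It remains to check that $\tilde\xi'\le0$. This is clear where $\varrho_f\le0$. If $\varrho_f(s)>0$, then $\varrho_W(s)>0$, and \eqref{eq:class} gives $\varrho_f\ge\varrho_f(s)$ on $[s,\infty)$. Hence $\tilde\xi(s)\le1/\varrho_f(s)$, as required.

\medskip\noindent\textbf{Step 3:} The fixed point.

\medskip\noindent Let $\Pi$ be the nearest-point projection of $\R$ onto $[0,2]$, and consider the map
\[
(\xi,\gamma)\mapsto\big(\tilde\xi,\ \Pi(\gamma+\varrho_W(0)-b)\big)
\]
of $\mathcal X\times[0,2]$ into itself. If $(\xi_j,\gamma_j)\to(\xi,\gamma)$, then $M_j\to M$ pointwise. By dominated convergence, $W_j$, $W_j'$ and $\tilde\xi_j$ converge pointwise, and the last convergence is uniform by equicontinuity. So the map is continuous, and it has a fixed point by Schauder's theorem.

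The second component of the fixed point equation gives (a), (b) or (c). The first gives $M=c\int_s^\infty\chi_Jf\,dy$ for some $c>0$. Then $c^{1/(\kappa-1)}W$ solves \eqref{eq:int}.
\end{proof}

\section{A compactness lemma}\label{sec:compact}

\begin{lemma}\label{lem:compact}
Equation \eqref{eq:int} has an admissible solution for some $\gamma\in[0,2]$ and some interval $J$ satisfying one of the following:
\begin{enumerate}
\item[\textup{(a)}] $J=\R$;
\item[\textup{(b)}] $\gamma=0$ and $J$ is unbounded below;
\item[\textup{(c)}] $\gamma=2$ and $J$ is unbounded above.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\gamma_j,W_j)$ be given by Proposition \ref{prop:trunc} with $L_j\to\infty$. We may assume that $\gamma_j\to\gamma$ and that the same alternative holds for all $j$. Set
\[
A_j=\int_\R e^{bs}k_{\gamma_j}\,ds,\qquad K_j=A_j^{-1}e^{bs}k_{\gamma_j},\qquad\Psi_j=A_j^{1/(\kappa-1)}e^{bs}W_j.
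\]
Then $A_j\to A>0$, and the probability densities $K_j$ converge locally uniformly to a positive density $K$, with $K_j\le Ce^{-c|s|}$. Since $\kappa b=b+4$,
\begin{equation}\label{eq:Psi}
\Psi_j=K_j*\Phi_j,\qquad\Phi_j:=\chi_{[-L_j,L_j]}\Psi_j^\kappa,\qquad|\Psi_j'|\le(n+2)\Psi_j.
\end{equation}

\medskip\noindent\textbf{Step 1:} Convergence.

\medskip\noindent Each $s\in[-L_j,L_j]$ lies in a unit subinterval of $[-L_j,L_j]$. Integrating over that subinterval in \eqref{eq:Psi}, we get $\Psi_j(s)\ge c\Psi_j(s)^\kappa$ with $c$ independent of $j$. So $\Phi_j$, and hence $\Psi_j$, is uniformly bounded.

As $\Psi_j(\pm\infty)=0$, the function $\Psi_j$ has a maximum point $s_j$, and \eqref{eq:Psi} gives $\Psi_j(s_j)\ge1$. By \eqref{eq:class}, we can take $s_j=0$ in case (a) of Proposition \ref{prop:trunc}, while $s_j>0$ in case (b) and $s_j<0$ in case (c). Along a subsequence, $\Psi_j(\cdot+s_j)$ converges locally uniformly to a function $\Psi>0$, and the endpoints $\pm L_j-s_j$ converge in $[-\infty,\infty]$. Hence
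\begin{equation}\label{eq:limit}
\Psi=K*(\chi_J\Psi^\kappa),\qquad\Psi(0)=\max\Psi\ge1,
\end{equation}
where $J$ is a nonempty interval and $(\gamma,J)$ satisfies (a), (b) or (c). The function $W=A^{-1/(\kappa-1)}e^{-bs}\Psi$ belongs to $\Cone$ and solves \eqref{eq:int}.

\medskip\noindent\textbf{Step 2:} $\Psi(0)>1$.

\medskip\noindent Otherwise $\max\Psi_j\to1$. Let $t_j$ be the largest point at which $\Psi_j=1$. Since $\Phi_j\le1+o(1)$ and $(K_j*\Phi_j)(t_j)=1$, we have $\Phi_j(t_j+\cdot)\to1$ in $L^1_{\rm loc}(\R)$. By Fubini's theorem and dominated convergence,
\[
\int_{t_j}^\infty(\Psi_j-\Phi_j)\,ds=\int_\R K_j(y)\int_{t_j-y}^{t_j}\Phi_j\,ds\,dy\longrightarrow\int_\R yK(y)\,dy.
\]
On the other hand, $\Psi_j<1$ on $(t_j,\infty)$, so
\[
\int_{t_j}^\infty(\Psi_j-\Phi_j)\,ds\ge\frac1{n+2}\int_{t_j}^\infty(1-\Psi_j^{\kappa-1})|\Psi_j'|\,ds\ge\frac{1-1/\kappa}{n+2}.
\]
Thus $\int yK\,dy>0$. The same argument on the half-line to the left of the smallest point at which $\Psi_j=1$ gives $-\int yK\,dy>0$, a contradiction.

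\medskip\noindent\textbf{Step 3:} $W$ is admissible.

\medskip\noindent The unimodal function $\Psi$ has limits at $\pm\infty$, which lie in $\{0,1\}$ by \eqref{eq:limit}. By Step 2, there are $R>0$ and $\varepsilon\in(0,b)$ with $e^{\varepsilon R}\Psi(\pm R)<\Psi(0)$. Since $e^{\varepsilon s}\Psi$ and $e^{-\varepsilon s}\Psi$ are unimodal, it follows that $\Psi\le Ce^{-\varepsilon|s|}$.

So the set $I=\{z\in\R:\sup e^{zs}W<\infty\}$ contains a neighborhood of $b$. Suppose that $z\in I$ and that $z':=\kappa z-4=b+\kappa(z-b)$ lies in $(0,n)$. Then $z'\in I$ by \eqref{eq:int}, because $e^{z's}k_\gamma\in L^1(\R)$. Iterating, we obtain $(0,n)\subset I$. As $\kappa n>n+4$, the function $(1+e^{ns})e^{4s}W^\kappa$ is therefore integrable. Now \eqref{eq:int} and the upper bound on $k_\gamma$ give $W\le C\min\{1,e^{-ns}\}$.
\end{proof}

\section{The endpoint exponents}\label{sec:endpoints}

For $\ell>0$ and $\tau\in\R$, consider the logistic function
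\[
\theta(s)=\theta_\tau(s):=\frac1{1+e^{-\ell(s-\tau)}}.
\]
It satisfies $\theta'=\ell\theta(1-\theta)$ and $\theta_{\tau-\delta}\le e^{\ell\delta}\theta_\tau$ for $\delta>0$. We first follow a logistic bound on the logarithmic derivative through each of the integrations in our equation.

\begin{lemma}\label{lem:left}
Let $w>0$ be of class $C^1$, let $c>0$, and suppose that $g(s)=\int_s^\infty\chi_Je^{\ell y}w^\kappa\,dy$ is finite.
\begin{enumerate}
\item[\textup{(i)}] If $J$ is unbounded below and $\kappa\varrho_w\ge(c+\ell)\theta$, then $-g'\ge c\theta g$ a.e.
\item[\textup{(ii)}] If $J$ is unbounded above and $\kappa\varrho_w\le(c+\ell)\theta$, then $-g'\le c\theta g$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=(1-\theta)^{c/\ell}$ and $h=-H'=c\theta H$, so that $h'/h=\ell-(c+\ell)\theta$. In case (i), the function $q=\chi_Je^{\ell s}w^\kappa/h$ is nonincreasing. Hence
\[
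g(s)=\int_s^\infty qh\,dy\le q(s)H(s)=\frac{-g'(s)}{c\theta(s)}.
\]
In case (ii), $q$ is nondecreasing and the inequality is reversed.
\end{proof}

\begin{lemma}\label{lem:right}
Let $g\ge0$ be bounded and locally absolutely continuous, let $\beta,c>0$, and put $G=R_\beta g$ and $\tilde c=c\beta/(\beta+\ell)$.
\begin{enumerate}
\item[\textup{(i)}] If $c\le\beta+\ell$ and $-g'\ge c\theta g$ a.e., then $-G'\ge\tilde c\,\theta G$.
\item[\textup{(ii)}] If $c\ge\beta+\ell$ and $-g'\le c\theta g$ a.e., then $-G'\le\tilde c\,\theta G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounded function $Z=-G'-\tilde c\,\theta G$ satisfies
\[
Z'+\beta Z=-g'-\tilde c\,\theta g-\tilde c\,\ell\theta(1-\theta)G.
\]
Using $g=-Z+(\beta-\tilde c\,\theta)G$ and $c-\tilde c=\tilde c\,\ell/\beta$, we obtain
\[
Z'+\big(\beta+(c-\tilde c)\theta\big)Z=(-g'-c\theta g)+\tilde c\,\ell\Big(1-\frac{\tilde c}\beta\Big)\theta^2G.
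\]
The right-hand side is nonnegative in case (i) and nonpositive in case (ii). The integrating factor tends to zero as $s\to-\infty$, so $Z$ has the same sign.
\end{proof}

\begin{proposition}\label{prop:endpoints}
Equation \eqref{eq:int} has no admissible solution if $\gamma=0$ and $J$ is unbounded below, or if $\gamma=2$ and $J$ is unbounded above.
\end{proposition}

\begin{proof}
Suppose that $W$ is such a solution.

\medskip\noindent\textit{Case 1: $\gamma=0$.} Take $\ell=4$. By \eqref{eq:Ykernel}, $Y=\int_s^\infty\chi_Je^{4y}W^\kappa\,dy$. The first inequality in \eqref{eq:kappa} gives
\[
c_0:=\frac{n+10}\kappa<c_1:=\frac{n(n+2)}{n+4}<n.
\]
We have $-W'=R_nR_{n+2}(\chi_Je^{4s}W^\kappa)>0$. Since $W$ is bounded and decreasing, it follows that $\varrho_W\ge ce^{4s}$ near $-\infty$. As $s\to+\infty$, we have $\varrho_W=n-R_{n+2}Y/W\to n$, by \eqref{eq:tails} and because $e^{ns}W$ is nondecreasing. Consequently, for large $\tau$,
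\begin{equation}\label{eq:slide}
\varrho_W\ge c_0\theta_\tau\quad\text{on }\R.
\end{equation}

Whenever \eqref{eq:slide} holds, Lemma \ref{lem:left}(i) gives $-Y'\ge(n+6)\theta_\tau Y$. We apply Lemma \ref{lem:right}(i) with $(\beta,c)=(n+2,n+6)$ and then with $(\beta,c)=(n,n+2)$. This yields
\[
\varrho_W\ge c_1\theta_\tau\ge c_0\theta_{\tau-\delta},\qquad\text{where }e^{4\delta}=c_1/c_0>1.
\]
Repeating the argument, we can let $\tau\to-\infty$ in \eqref{eq:slide}. Hence $\varrho_W\ge c_0$ on $\R$, which contradicts the boundedness of $W$.

\medskip\noindent\textit{Case 2: $\gamma=2$.} Take $\ell=2\kappa+2$, $\beta=n+2$ and $w=e^{-2s}W$. Then
\[
w=R_\beta R_{\beta+2}M,\qquad M=\int_s^\infty\chi_Je^{\ell y}w^\kappa\,dy.
\]
Thus $w$ is positive, bounded and nonincreasing, with $-w'\le Ce^{\ell s}$. It follows that $\varrho_w\le\min\{\beta,Ce^{\ell s}\}$. Set
\[
c:=\frac{(\beta+\ell)(\beta+2+\ell)}{\beta+2},\qquad c_0:=\frac{c+\ell}\kappa.
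\]
Since $\ell>2$, we have $c>\beta+2\ell$. The second inequality in \eqref{eq:kappa} reads $\kappa\beta\le\beta+3\ell$, and so $c_0>\beta$. Therefore $\varrho_w\le c_0\theta_\tau$ on $\R$ if $\tau$ is sufficiently negative.

Whenever this bound holds, Lemma \ref{lem:left}(ii) gives $-M'\le c\theta_\tau M$. Lemma \ref{lem:right}(ii), applied first to $R_{\beta+2}$ and then to $R_\beta$, turns the constant $c$ into $\beta+\ell$ and then into $\beta$. Hence
\[
\varrho_w\le\beta\theta_\tau\le c_0\theta_{\tau+\delta},\qquad\text{where }e^{\ell\delta}=c_0/\beta>1.
\]
Letting $\tau\to+\infty$ by iteration, we get $\varrho_w\le0$. This is impossible, since $w>0$ and $w(+\infty)=0$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}

Take the admissible solution given by Lemma \ref{lem:compact}. Proposition \ref{prop:endpoints} excludes alternatives (b) and (c), so $J=\R$. The same proposition then shows that $\gamma\notin\{0,2\}$, and Lemma \ref{lem:reduction} applies. \qed

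\medskip\noindent Corollary \ref{cor:dimension} follows from Theorem \ref{thm:main} and Proposition \ref{prop:bounded}, since \eqref{eq:range} defines a nonempty interval of exponents for every $N\ge5$.

\section{Generic unboundedness}\label{sec:generic}

In this section $N\ge5$ and $1<p<p_N$. We use repeatedly that $\|\cdot\|_\infty$ is weakly lower semicontinuous on $L^2$.

We also need the following stability theorem; see \cite[Chapter 3]{Attouch} and \cite[Chapters III--IV]{Brezis}. Let $E_\varepsilon$, $\varepsilon\ge0$, be densely defined, convex, lower semicontinuous functionals on a Hilbert space. Suppose that $E_\varepsilon\to E_0$ in the sense of Mosco, that is, $\liminf E_\varepsilon(v_\varepsilon)\ge E_0(v)$ whenever $v_\varepsilon\rightharpoonup v$, and every $v$ is the strong limit of a family with $E_\varepsilon(v_\varepsilon)\to E_0(v)$. Then their gradient flows satisfy $S_\varepsilon(t)g\to S_0(t)g$ for all $g$ and all $t\ge0$.

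\begin{lemma}\label{lem:inflation}
For every $A>0$ there exist $g\in C_c^\infty(\R^N)$ and $t>0$ such that $\|S(t)g\|_\infty>A\|g\|_\infty$.
\end{lemma}

\begin{proof}
Choose $N'\le N$ such that $(N',p)$ satisfies \eqref{eq:range}. Let $u$ and $U$ be given by Theorem \ref{thm:main} in $\R^{N'}$, and fix $t\in(0,T)$ with $\|u(t)\|_\infty>A\|U\|_\infty$. If $N'=N$, it suffices to cut off $U$ outside a large ball.

Otherwise write $x=(x',x'')\in\R^{N'}\times\R^{N-N'}$ and $\Delta=\Delta'+\Delta''$. On $L^2(\R^N)$ define
\[
E_\varepsilon(v)=\frac1p\|\Delta'v+\varepsilon^2\Delta''v\|_p^p\in[0,\infty],\qquad\varepsilon\ge0.
\]
We claim that $E_\varepsilon\to E_0$ in the sense of Mosco. The first condition follows from weak lower semicontinuity in $L^p$. For the second, let $E_0(v)<\infty$ and put
\[
v_k=e^{\Delta''/k}\big(v-e^{k\Delta'}v\big)=-e^{\Delta''/k}\int_0^ke^{\tau\Delta'}\Delta'v\,d\tau.
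\]
Then $v_k\to v$ in $L^2$ and $\Delta'v_k\to\Delta'v$ in $L^p$. Also $\Delta''v_k\in L^p$, so $E_\varepsilon(v_k)\to E_0(v_k)$ for each $k$. A diagonal argument proves the claim.

Let $B$ be the unit ball of $\R^{N-N'}$. Integrating the subgradient inequality for $u$ over $x''\in B$, we see that $S_0(t)(U\otimes\chi_B)=u(t)\otimes\chi_B$. Choose $g_0\in C_c^\infty(\R^N)$ close to $U\otimes\chi_B$ in $L^2$, with $\|g_0\|_\infty\le\|U\|_\infty$, and then choose $\varepsilon>0$ small. We obtain $\|S_\varepsilon(t)g_0\|_\infty>A\|U\|_\infty$. The function $g(x)=g_0(x',\varepsilon x'')$ has the required property, because $(S(t)g)(x)=(S_\varepsilon(t)g_0)(x',\varepsilon x'')$.
\end{proof}

\begin{lemma}\label{lem:decouple}
Let $f,g\in\D$, $t>0$ and $g_y=g(\cdot-y)$. Then
\[
\liminf_{|y|\to\infty}\|S(t)(f+g_y)\|_\infty\ge\|S(t)g\|_\infty.
\]
\end{lemma}

\begin{proof}
Let $u$, $u_1$ and $u_2$ be the solutions with data $f+g_y$, $f$ and $g_y$, and put
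\[
e=u-u_1-u_2,\qquad H_y=\mathfrak a(\Delta u_1+\Delta u_2)-\mathfrak a(\Delta u_1)-\mathfrak a(\Delta u_2).
\]
Let $Q=\R^N\times(0,t)$. By \eqref{eq:subdiff} and the monotonicity of $\mathfrak a$,
\[
\frac12\|e(t)\|_2^2\le\|H_y\|_{L^{p'}(Q)}\|\Delta e\|_{L^p(Q)}.
\]
The last factor is bounded independently of $y$, since the energy does not increase.

As $p<2$, we have $\|\mathfrak a(\phi)-\mathfrak a(\psi)\|_{p'}\le2\|\phi-\psi\|_p^{p-1}$. Moreover, the expression defining $H_y$ vanishes for functions with disjoint supports. Approximating $\Delta S(\cdot)f$ and $\Delta S(\cdot)g$ in $L^p(Q)$ by compactly supported functions, we conclude that $H_y\to0$ in $L^{p'}(Q)$. Hence $e(t)\to0$ in $L^2$, and $u(\cdot+y,t)\rightharpoonup S(t)g$ weakly in $L^2$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:generic}}

The first assertion is Lemma \ref{lem:inflation}. Let $X=X_0$, or let $X=X_\infty$ and assume \eqref{eq:range}. The sets
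\[
G_j=\Big\{u_0\in X:\sup_{0<t<1/j}\|S(t)u_0\|_\infty>j\Big\},\qquad j\ge1,
\]
are open, and their intersection is the set where \eqref{eq:generic} holds.

We claim that $0\in\overline{G_j}$. If $X=X_\infty$, then $\varepsilon U\in G_j$ for small $\varepsilon$, since by \eqref{eq:scaling} the corresponding solution blows up at time $\varepsilon^{2-p}T$. If $X=X_0$, take $g$ from Lemma \ref{lem:inflation} with $A=j/\varepsilon$, normalized by \eqref{eq:scaling} so that $\|g\|_\infty=1$. For large $\mu$, the function $\varepsilon g(\mu\,\cdot)$ lies in $G_j$ by \eqref{eq:scaling}, and its norm in $X_0$ is at most $2\varepsilon$ because $N>2p$. This proves the claim.

The seminorms of $X$ are translation invariant. By Lemma \ref{lem:decouple}, if $f\in X$ and $g\in G_j$, then $f+g_y\in G_j$ for large $|y|$. Hence $G_j$ is dense, and Baire's theorem completes the proof. \qed

\section{Diffusion of arbitrary order}\label{sec:order}

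We now fix $\sigma$, $m$ and $a$ as in Theorem \ref{thm:order}, and put $\kappa=1/m$, $b=2\sigma/(\kappa-1)$ and $r=|x|$. Let $N>b+2\sigma$, and let $I=(-\Delta)^{-\sigma}$ be the Riesz potential, whose kernel is a positive multiple of $|x|^{2\sigma-N}$. For $0<z<N-2\sigma$, one has the classical formula
\[
I(r^{-z-2\sigma})=\frac{r^{-z}}{P(z)},\qquad
P(z)=4^\sigma\frac{\Gamma(\frac z2+\sigma)\,\Gamma(\frac{N-z}2)}{\Gamma(\frac z2)\,\Gamma(\frac{N-z}2-\sigma)}.
\]
For radial $F$ dominated by a finite linear combination of such powers $r^{-z-2\sigma}$, define
\[
\mathcal PF:=(2\sigma-a)IF-x\cdot\nabla IF.
\]
Both terms are absolutely convergent integrals at each $x\ne0$. If $F\ge0$, then $IF$ is radial and, as $\sigma>1$, superharmonic. It is therefore nonincreasing in $r$, and
\begin{equation}\label{eq:positive}
\mathcal PF\ge(2\sigma-a)IF\ge0.
\end{equation}
Put $\mathsf m(z)=(z+2\sigma-a)/P(z)$ and $\mathcal A\Psi=\mathsf m(b)^{-1}r^b\,\mathcal P(r^{-b-2\sigma}\Psi)$. The linear operator $\mathcal A$ is positive and commutes with dilations, so it preserves monotonicity in $r$. Moreover,
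\[
\mathcal Ar^{-\mu}=\omega(\mu)r^{-\mu},\qquad\omega(\mu):=\frac{\mathsf m(b+\mu)}{\mathsf m(b)},\qquad-b<\mu<N-2\sigma-b.
\]
We solve $\Psi=\mathcal A\Psi^\kappa$ by the method of sub- and supersolutions used for traveling waves by Diekmann \cite{Diekmann}.

\begin{lemma}\label{lem:front}
If $N$ is large, there is a radial solution $\Psi\not\equiv0$ of $\Psi=\mathcal A\Psi^\kappa$ such that $0\le\Psi\le\min\{1,C_\delta r^\delta\}$ for every $\delta\in(0,b)$.
\end{lemma}

\begin{proof}
For fixed $\mu>0$,
\[
\lim_{N\to\infty}\omega(\mu)=C(\sigma,m,a)\,\frac{(b+\mu+2\sigma-a)\,\Gamma(\frac{b+\mu}2)}{\Gamma(\frac{b+\mu}2+\sigma)}.
\]
The right-hand side is $O(\mu^{1-\sigma})$ as $\mu\to\infty$. Since $\sigma>1$, there is $\mu_*>0$ such that $\kappa\omega(\mu_*)<1$ for all large $N$. Fix such an $N$. As $\kappa\omega(0)=\kappa>1$, the equation $\kappa\omega=1$ has a largest root $\mu_1$ in $(0,\mu_*)$. Choose $\mu_2\in(\mu_1,\min\{2\mu_1,\mu_*\})$, so that $\kappa\omega(\mu_2)<1$.

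For $B\ge1$, set
\[
\phi=r^{-\mu_1}-Br^{-\mu_2},\qquad\underline\Psi=(1-r^{-\mu_1})_+,\qquad\overline\Psi=1-\phi_+.
\]
Then $0\le\underline\Psi\le\overline\Psi\le1$ and $\phi_+^2\le r^{-\mu_2}$. From $\underline\Psi^\kappa\ge\max\{0,1-\kappa r^{-\mu_1}\}$ we get $\mathcal A\underline\Psi^\kappa\ge\underline\Psi$. From $\overline\Psi^\kappa\le1-\kappa\phi+C_\kappa r^{-\mu_2}$ we get
\[
\mathcal A\overline\Psi^\kappa\le1-r^{-\mu_1}+(\kappa B+C_\kappa)\omega(\mu_2)r^{-\mu_2}\le1-\phi
\]
if $B$ is large. Since also $\mathcal A\overline\Psi^\kappa\le1$, we have $\mathcal A\overline\Psi^\kappa\le\overline\Psi$.

The iterates of $\underline\Psi$ under $\Psi\mapsto\mathcal A\Psi^\kappa$ therefore increase to a solution $\Psi$ with $\underline\Psi\le\Psi\le\overline\Psi$, and $\Psi$ is nondecreasing in $r$. By dilation invariance and dominated convergence, $l=\Psi(0^+)$ satisfies $l=l^\kappa$. As $l\le\inf\overline\Psi<1$, we have $l=0$.

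To obtain a rate, we separate the small part of the coefficient $\Psi^{\kappa-1}$, as in \cite{BrezisKato}, and iterate the resulting pointwise inequality, as in \cite[Lemma 7.2]{GMPR}. Given $\delta\in(0,b)$, choose $\varepsilon\in(0,1)$ with $\varepsilon\omega(-\delta)<1$. Since $\Psi(0^+)=0$, we have $\Psi^\kappa\le\varepsilon\Psi+Cr^\delta$. Hence $\Psi\le\varepsilon\mathcal A\Psi+C'r^\delta$, and
\[
\Psi\le\varepsilon^j+C'r^\delta\sum_{i=0}^{j-1}\big(\varepsilon\omega(-\delta)\big)^i\qquad\forall j\ge1.
\]
It remains to let $j\to\infty$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:order}}

Let $W=\mathsf m(b)^{-1/(\kappa-1)}r^{-b}\Psi$ and $F=W^\kappa$. Since $\kappa b=b+2\sigma=2\sigma/(1-m)$, Lemma \ref{lem:front} gives
\[
W=\mathcal PF,\qquad F\le Cr^{-2\sigma/(1-m)},\qquad F\in L^q_{\rm loc}(\R^N)\quad\forall q<\infty.
\]
As $2\sigma>2$, it follows that $IF\in C^2(\R^N)$. So $W\in C^1(\R^N)$, and $W>0$ everywhere by \eqref{eq:positive}. If $W\in C^j$, then $F\in C^j$, $IF\in C^{j+2}$ and $W\in C^{j+1}$. Thus $W$ and $F$ are smooth and bounded.

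By \eqref{eq:positive}, the functions $Z=IF$ and $x\cdot\nabla Z$ are bounded. We may therefore differentiate the distributional identity $(-\Delta)^\sigma[Z(\mu\,\cdot)]=\mu^{2\sigma}F(\mu\,\cdot)$ at $\mu=1$, obtaining $(-\Delta)^\sigma(x\cdot\nabla Z)=2\sigma F+x\cdot\nabla F$. Consequently,
\begin{equation}\label{eq:Fprofile}
(-\Delta)^\sigma F^m+aF+x\cdot\nabla F=0.
\end{equation}
Since $\lambda'=\lambda^{1+\nu}$ and $a+\nu=am+2\sigma$, the function $v$ solves the equation. \qed

\begin{remark}
The condition $\sigma>1$ is necessary. If $0<\sigma\le1$ and $a>0$, the left-hand side of \eqref{eq:Fprofile} is positive at a global maximum point of any smooth positive $F$.
\end{remark}

\end{document}
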